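\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\G}{\Gamma}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sJ}{\mathsf J}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vep}{\varepsilon}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\begin{document}

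\title[Integral Crystallographic Sphere Packings]{Dimension and Finiteness of\\ Integral Crystallographic Sphere Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a crystallographic sphere packing with integer bends has dimension at most $18$, which is sharp, and that the symmetry groups of all such packings preserve only finitely many Lorentzian lattices up to similarity. These conclusions were previously available only for ``superintegral'' packings. We also show that integral circle packings, unlike superintegral ones, form infinitely many commensurability classes.
\end{abstract}
\maketitle

Kontorovich and Nakamura \cite{KN} showed that packings resembling the Apollonian gasket are scarce: the superintegral crystallographic ones form finitely many commensurability classes and have dimension less than $30$. But superintegrality is a condition on an auxiliary configuration of overlapping spheres, and it can fail even when every sphere of the packing itself has integer bend. How much of their theorem holds for packings that are merely integral? The proof does not carry over, since it rests on the arithmeticity of a group that may now be non-arithmetic. We find that:
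\begin{enumerate}[(I)]
\item integral packings obey the same optimal dimension bound as superintegral ones, namely $18$;
\item finitely many Lorentzian lattices account for all of them; and
\item they nevertheless form infinitely many commensurability classes.
\end{enumerate}

\begin{Def}
A \emph{packing} $\cP$ of \emph{dimension} $n\ge2$ is an infinite family of round balls in $\R^n\cup\{\infty\}=\partial\bH^{n+1}$ with disjoint interiors and dense union. We identify a ball with its oriented boundary sphere, whose \emph{bend} is the inverse of its signed radius. The packing is \emph{integral} if all bends are integers. It is \emph{crystallographic} if its limit set equals that of a geometrically finite reflection group of $\bH^{n+1}$.
\end{Def}

We use crystallographic packings only through the following description.

\begin{thm}[Structure Theorem \cite{KN,KK}]\label{thm:struct}
Let $Q\subset\bH^{n+1}$ be a Coxeter polyhedron of finite volume, with its walls partitioned as $\cC\sqcup\widehat\cC$, $\cC\neq\emptyset$. Suppose that the walls in $\cC$ are pairwise disjoint or tangent, and that each of them is disjoint from, tangent to, or orthogonal to each wall in $\widehat\cC$. Let $\G$ be generated by the reflections in $\widehat\cC$. Then $\G\cdot\cC$ is a crystallographic packing, and all crystallographic packings have this form.
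\end{thm}

\begin{Def}
In this situation $\G$ is a \emph{symmetry group} of $\cP=\G\cdot\cC$, and the full reflection group $\tG$ of $Q$ is the corresponding \emph{supergroup}. The packing is \emph{superintegral} if all spheres in $\tG\cdot\cC$ have integer bend. Packings are \emph{commensurate} if their supergroups are commensurable up to conjugation.
\end{Def}

Our first main result is (I).

\begin{thm}\label{thm:dim}
Every integral crystallographic packing has dimension $n\le18$.
\end{thm}

For superintegral packings this bound is due to Bogachev, Kolpakov and Kontorovich \cite{BKK}. By \cite{KN,BKK} there are superintegral examples for $2\le n\le14$ and for $n=17,18$, so Theorem \ref{thm:dim} is sharp. Under integrality alone, the only bounds we know of in the literature are those for arbitrary Coxeter polyhedra of finite volume, such as $n+1\le81$ of Guo and Zheng \cite{GZ} (see also \cite{Kol}). The reflection hypothesis is essential: without it, Kapovich and Kontorovich \cite{KK} construct superintegral packings in every dimension.

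Our second main result is (II). Two lattices are \emph{similar} if they become isometric after one of the forms is rescaled.

\begin{thm}\label{thm:fin}
There are a finite set $\mathcal L$ of Lorentzian lattices and an integer $m_0\geq1$ with the following property. If $\cP$ is an integral crystallographic packing, then its symmetry group $\G$ preserves a lattice. Every lattice $L$ preserved by $\G$ is similar to a member of $\mathcal L$, and $\tG<O(L\otimes\Z[1/m_0])$.
\end{thm}

In a quadratic space $(V,q)$ we put $x\cdot y=q(x+y)-q(x)-q(y)$, so the reflection with normal $x$ is $\sigma_x(y)=y-\frac{y\cdot x}{q(x)}x$. A lattice $X$ over $\Z$ or $\Z_\ell$ is \emph{even} if $q$ is integral on it, and \emph{maximal} if it is even and lies in no larger even lattice. Determinants, the dual $X^*$, and the rank one lattice $\la c$ refer to the product $x\cdot y$. We write $X(c)$ for $X$ with its form multiplied by $c$, $X_\ell$ for $X\otimes\Z_\ell$, $\oplus$ for orthogonal sum, and $U$ for the plane with $q(\alpha e+\beta f)=\alpha\beta$. Oriented spheres correspond to vectors $e\in\R^{n+1,1}$ with $e\cdot e=1$, and the bend is a linear functional $\mathfrak b(e)$.

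Both theorems begin with the next lemma. Part (a) is from \cite{BKK}, and part (b) is essentially the Subarithmeticity Theorem of \cite{KN,KK}.

\begin{lem}\label{lem:basic}
Let $\cP$ be an integral crystallographic packing.
\begin{enumerate}[(a)]
\item If $s$ is normal to a wall in $\cC$, then the facet of $Q$ on that wall is a Coxeter polyhedron of finite volume in the hyperbolic $n$-space of $s^\perp$. Its reflection group $W$ is a subgroup of $\G$ fixing $s$.
\item $\G$ preserves a lattice, on whose rational span $V$ the form $q$ is rational. Every $\G$-invariant lattice is a real multiple of one in $V$, and every wall of $Q$ has a normal in $V$.
\end{enumerate}
\end{lem}

\begin{proof}
The walls adjacent to the facet lie in $\widehat\cC$ and are orthogonal to it, which gives (a). It follows that the limit set of $\G$ contains every sphere of $\cP$. So $\G$ preserves no boundary point and no proper hyperbolic subspace, and hence acts irreducibly on $\R^{n+1,1}$.

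The group $\{x:\mathfrak b(\gamma x)\in\Z\text{ for all }\gamma\in\G\}$ is $\G$-invariant. It is discrete because the functionals $\mathfrak b\circ\gamma$ span the dual space, and it spans because it contains the unit normals of $\cP$. Thus it is a lattice. The normal line of a reflection in $\G$ is rational for any invariant rational structure, and the orbit of a vector on that line spans. So the invariant rational structure is unique up to a scalar.

An endomorphism commuting with $\G$ has that line as an eigenline, so it is a scalar. Hence the invariant quadratic form is also unique up to a scalar, and is a multiple of a rational one. As $V$ contains a vector with $e\cdot e=1$, the form $q$ is rational on $V$. Finally, the walls in $\widehat\cC$ have rational normals, and so do those in $\cC$, since the normals of $W$ span $s^\perp$.
\end{proof}

\begin{rmk}
This is our only use of integrality, and it needs just one $\G$-orbit of spheres to have integer bends. So Theorems \ref{thm:dim} and \ref{thm:fin} hold under that weaker hypothesis.
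\end{rmk}

\head{\S(I): The Dimension Bound}

We rely on the following theorem.

\begin{thm}[Esselmann \cite{Ess}]\label{thm:Ess}
If the orthogonal group of an integral lattice of signature $(k,1)$ contains a reflection group of finite covolume in $\bH^k$, then $k\le19$ or $k=21$.
\end{thm}

Applied to $W$, it shows that an integral crystallographic packing has $n\le19$ or $n=21$. The difficulty is in these last two values. For superintegral packings, one excludes them by applying Theorem \ref{thm:Ess} to $\tG$. We will show that in these two dimensions $\tG$ is automatically arithmetic. This requires a good choice of invariant lattice.

\begin{Def}
An even $\Z_\ell$-lattice is \emph{reduced} if it has the form
\[
X=A\oplus B(\ell)\oplus Z,
\]
where $A$ and $B$ are even unimodular, $Z=0$ for odd $\ell$, and for $\ell=2$ the lattice $Z$ is one of
\[
0,\qquad\la{2\vep},\qquad\la{4\vep},\qquad \la{2\vep}\oplus\la{2\vep'}\ \ (\vep\equiv\vep'\bmod 4),\qquad\la{2\vep}\oplus\la{4\vep'}.
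\]
Here and below, $\vep$ and $\vep'$ denote units.
\end{Def}

\begin{thm}\label{thm:key}
Let $n\in\{19,21\}$, and let $L$ be an even lattice of signature $(n+1,1)$ that is reduced at every prime. Let $s\in L$ have $q(s)>0$. If some reflection group $W<O(L)$ fixes $s$ and has finite covolume in the hyperbolic space of $s^\perp$, then $\sigma_s\in O(L)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:dim}, assuming Theorem \ref{thm:key}]
Suppose $n\in\{19,21\}$. Choose $L\subset V$ maximal among the $\G$-invariant even lattices. By Lemma \ref{lem:red}(a) below, it is reduced at every prime. By Lemma \ref{lem:basic} and Theorem \ref{thm:key}, the reflections in $\cC$ preserve $L$. Thus $\tG<O(L)$, which contradicts Theorem \ref{thm:Ess} because $n+1\in\{20,22\}$.
\end{proof}

The next three sections prove Theorem \ref{thm:key}. If $\sigma_s\notin O(L)$, then $W$ must fix an element of order at least $3$ in a discriminant group, and we look for a cusp at which this is impossible. Testing reflectivity at cusps is the method of Vinberg \cite{Vin84} and Esselmann \cite{Ess}. We will not need a classification of reflective lattices.

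\head{\S\ Reduced Lattices}

The reduction used here is a variant of Watson's transformations. For a reduced lattice $X$, put
\[
X^\#=\{x\in X^*:\ell q(x)\in\Z_\ell\}=A\oplus\ell^{-1}B(\ell)\oplus Z^\#,
\]
and let $X^\dagger$ be $X^\#$ with the form $\ell q$. By inspection, $X^\dagger\cong B\oplus A(\ell)\oplus Z^\dagger$ is again reduced: the operation exchanges the two shapes of $Z$ of rank one, and preserves each shape of rank two. Also $(X^\dagger)^\#=\ell^{-1}X$. Hence $O(X^\dagger)=O(X)$ and $X^{\dagger\dagger}\cong X$.

\begin{lem}\label{lem:red}
Let $X$ be an even $\Z_\ell$-lattice.
\begin{enumerate}[(a)]
\item Whether $X$ is reduced depends only on its discriminant form. If it is not, then it lies in a strictly larger even lattice invariant under $O(X)$.
\item Let $X$ be reduced and $x\in X\smallsetminus\ell X^\#$. If $q(x)$ is a unit, then $\sigma_x\in O(X)$. Otherwise $X=U\oplus X'$ with $X'$ reduced and $x=e+mf\in U$, $\ell\mid m$; in this case $x$ is not the normal of a reflection of $X$.
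\item If $X$ is reduced, then every line contains a vector to which (b) applies, either in $X$ or in $X^\dagger$.
\item A reduced lattice is a sum of copies of $U(\ell)$ and a maximal lattice.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $G=X^*/X$, with its form $q:G\to\Q_\ell/\Z_\ell$. A canonical nonzero subgroup on which $q$ vanishes gives the required larger lattice. If $G$ has exponent $\ell^k$, with $k\ge2$ for odd $\ell$ or $k\ge3$ for $\ell=2$, then $\ell^{k-1}G$ is such a subgroup. This settles odd $\ell$.

Now let $\ell=2$ and $4G=0$, and take a Jordan decomposition $X=A\oplus X'(2)\oplus X''(4)$. Let $H$ be the radical of the bilinear form on $\{x\in G:2x=0,\ 2q(x)=0\}$. On $H$, the map $q$ is a homomorphism to $\frac12\Z/\Z$, and its kernel is canonical. We have $H=2G\oplus H'$, where $|2G|=2^{\rk X''}$, and $q\neq0$ on $2G$ if $\rk X''=1$. The group $H'$ is trivial unless $X'$ is odd of even rank. In that case $X'$ is the sum of an even lattice and $\la\vep\oplus\la{\vep'}$, and $H'$ has order two, with $q=(\vep+\vep')/4$ on its generator. An odd unimodular lattice of odd rank is the sum of an even one and some $\la\vep$. So the kernel is trivial exactly when $X$ is reduced.

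(b) The first claim is clear. Suppose $\ell\mid q(x)$. Then $x\notin\ell X^*$, for otherwise $x/\ell\in X^\#$. Choose $x'\in X$ with $x\cdot x'=1$. Since $1-4q(x)q(x')$ is a unit square, $x$ and $x'$ span a copy of $U$, in which a suitable basis gives $x=e+mf$. The complement has the same discriminant form as $X$, so it is reduced. If $q(x)\ne0$, then $\sigma_x(x')\notin X$.

(c) If a primitive $x\in X$ lies in $\ell X^\#$, then $x/\ell\in X^\#\smallsetminus X=X^\dagger\smallsetminus\ell(X^\dagger)^\#$.

(d) If $X$ is not maximal, some $x\in X^\#\smallsetminus X$ has $q(x)\in\Z_\ell$. By (b), $U$ splits off $X^\dagger$. So $U(\ell)$ splits off $X$ with reduced complement, and we repeat.
\end{proof}

Returning to Theorem \ref{thm:key}, suppose from now on that $\sigma_s\notin O(L_p)$ for some prime $p$. By Lemma \ref{lem:red}(b,c), after applying $\dagger$ to $L_p$ at most twice we have
\[
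L_p=U(p^j)\oplus X,\qquad j\in\{0,1\},\qquad s\in\Q_p(e+mf),\qquad p\mid m,
\]
where $X$ is reduced and has $\rk A\ge\rk B$. Put $t=e-mf$, so that $t\cdot t=-2p^jm$, and define
\[
N_p=L_p\cap s^\perp=X\oplus\Z_pt,\qquad N_p^\#=L_p^\#\cap s^\perp=X^\#\oplus\Z_pp^{-j}t .
\]
The projection of $f$ to $s^\perp$ is $-t/2m$. For $w\in W$ we have $wf-f\in N_p$, so $W$ fixes $t/2m$ modulo $N_p$. Therefore $W$ fixes modulo $N_p$ the vector
\[
y=t/M\in N_p^*,\qquad\text{where $M=p$ if $p$ is odd, and $M=4$ if $p=2$.}
\]
This vector has order $M$ modulo $N_p$.

For $\ell\ne p$, use Lemma \ref{lem:red}(a) to enlarge $L_\ell\cap s^\perp$ to a reduced $W$-invariant lattice $N_\ell$. Apply $\dagger$ if necessary, so that again $\rk A\geq\rk B$. Only finitely many primes are affected. Each use of $\dagger$ multiplies the local form by the prime in question. We multiply the global form by the product of these factors, which changes the other local forms only by units.

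The $N_\ell$ are now the completions of an even lattice $N$ of signature $(n,1)$, with $W<O(N)$. By Lemma \ref{lem:red}(b,c), applied to $N_\ell$ or to $L_p$, the normal line of each reflection in $W$ has the following property at every prime $\ell$:
\begin{equation}\label{eq:R}
\begin{gathered}
\text{it contains some $x\in N_\ell$ with $q(x)$ a unit,}\\
\text{or some $x\in N_\ell^\#$ with $\ell q(x)$ a unit.}
\end{gathered}
\end{equation}

At every prime the unimodular part of $N_\ell$ has rank at least $9$, so it contains $U$. We may therefore write
\[
N_\ell=U\oplus K_\ell,\qquad K_\ell=Y_\ell\oplus T_\ell,\qquad Y_\ell=A\oplus B(\ell)\oplus Z,
\]
with $Y_\ell$ reduced, $T_p=\Z_pt$, and $T_\ell=0$ for $\ell\ne p$. Likewise $N_\ell^\#=U\oplus K_\ell^\#$. Since $N\otimes\Q$ is isotropic, Witt cancellation shows that the $K_\ell$ are the completions of a positive definite even lattice $K$, of rank
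\[
r=n-1\in\{18,20\}.
\]
Put $d=\det K$. At a given prime, let $a$, $b$, $z$ be the ranks of $A$, $B$, $Z\oplus T_\ell$ in this last decomposition. Then
\begin{equation}\label{eq:abz}
a+b+z=r,\qquad a\ge b-2 .
\end{equation}
At an odd prime, $z=1$ if $\ell=p$ and $z=0$ otherwise. At $\ell=2$, the ranks $a,b$ are even and $z\in\{0,2\}$; if $p=2$, then $Z$ has rank one.

\head{\S\ Roots at the Cusps}

\begin{Def}
Let $\Lambda$ be a positive definite even lattice, and let $\eta\in\Lambda\otimes\Q_p$ have order $M$ modulo $\Lambda_p$. The pair $(\Lambda,\eta)$ is \emph{reflective} if $O(\Lambda)$ contains a reflection group that fixes $\eta$ modulo $\Lambda_p$ and whose normals span $\Lambda\otimes\Q$.
\end{Def}

\begin{lem}\label{lem:roots}
Any such reflection group contains at least $\rk\Lambda+1$ reflections. If $\rk\Lambda\le3$, then either $M=3$ and its root system has a component $\sA_2$, or $M=4$ and $\Lambda_2$ is a scaled copy of $\sA_3\otimes\Z_2$. In particular, if $\rk\Lambda=2$ then $\det\Lambda\in3\,\Q^{\times2}$.
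\end{lem}

\begin{proof}
The primitive normals form a reduced crystallographic root system. Its root and weight lattices satisfy $R\subset\Lambda\subset P$. Since each reflection fixes $\eta$ modulo $\Lambda_p$, we have $\eta\in P_p$. So $P/R$ has an element of order $M\geq3$. In particular, not all components are $\sA_1$, which gives the first claim. In rank at most $3$, the only irreducible systems with $|P/R|>2$ are $\sA_2$ and $\sA_3$, where $P/R$ is cyclic of order $3$ and $4$ respectively. In the latter case, $\eta$ can have order $4$ only if $\Lambda_2=R_2$.
\end{proof}

Let $\mathbb G$ be the orthogonal group of $K\otimes\Q$ over the finite adeles. An element $g\in\mathbb G$ carries $K$, $y$, $K_\ell^\#$ to a lattice $gK$ with corresponding data $gy$, $gK^\#_\ell$. If $Y_2$ has a summand $U(2)$, let $K^\flat\supset K$ be the overlattice of index two in which this summand is enlarged to $U$.

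\begin{lem}\label{lem:cusp}
For every $g\in\mathbb G$ the pair $(gK,gy)$ is reflective, by means of a group whose normal lines satisfy \eqref{eq:R} with respect to $gK_\ell$ and $gK_\ell^\#$. The pair $(gK^\flat,gy)$, when defined, is also reflective.
\end{lem}

\begin{proof}
We use a theorem of Nikulin \cite[Theorem 1.14.2]{Nik79}: if an indefinite even lattice has rank at least two more than the number of generators of its discriminant group, then it is unique in its genus, and every isometry of its discriminant form is induced by an isometry of the lattice. This applies to $N$.

At every prime, $U\oplus gK$ is isometric to $N$ by a map respecting the extra data. These data are recorded in the discriminant group, since $N_\ell\subset N_\ell^\#\subset N_\ell^*$. So there is a global isometry $U\oplus gK\cong N$ that matches $gy$ with $y$ modulo $N_p$, and $U\oplus gK^\#_\ell$ with $N^\#_\ell$.

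Let $u\in N$ correspond to an isotropic basis vector of $U$. As $W$ has finite index in $O(N)$, the vector $u$ is a cusp of $W$, and its stabilizer is a cocompact Euclidean reflection group. The linear part of this stabilizer acts on $(N\cap u^\perp)/\Z u\cong gK$. It is generated by reflections whose normals span, it fixes $gy$ modulo $gK_p$, and it inherits \eqref{eq:R}.

The same argument applies to $U(2)\oplus gK^\flat$, which is also isometric to $N$ at every prime.
\end{proof}

So every lattice in the genus of $K$ has many roots. Averaging over the genus now bounds the determinant.

\begin{lem}\label{lem:siegel}
We have $d\le120$ if $r=18$, and $d\le48$ if $r=20$. Moreover $b+z\le4$ at the prime $2$.
\end{lem}

\begin{proof}
For squarefree $c\geq1$, let $K^{(c)}$ be the lattice with completions $K_\ell^\#$ for $\ell\mid c$ and $K_\ell$ for $\ell\nmid c$, equipped with the form $cq$. It is even. By \eqref{eq:R}, a primitive normal $x$ as in Lemma \ref{lem:cusp} has $c=q(x)$ squarefree, and $x/c$ represents $1$ in $gK^{(c)}$. By Lemma \ref{lem:roots}, for every $g$ the lattices $gK^{(c)}$ together represent $1$ at least $2r+2$ times.

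Siegel's formula \cite{Sie} (see \cite[Ch.~6]{Kit}) says that, for an even positive definite lattice $\Lambda$ of rank $r$, the average over $g$ of the number of representations of $1$ by $g\Lambda$ is
\[
C_r(\det\Lambda)^{-1/2}\prod_\ell\mu_\ell(\Lambda),\qquad C_r=\frac{(2\pi)^{r/2}}{(r/2-1)!}.
\]
Here the average is for the invariant probability measure on $O(\Lambda\otimes\Q)\backslash\mathbb G$, and $\mu_\ell$ is the local density. Numerically, $C_{18}<378.53$ and $C_{20}<264.27$.

With $\psi$ the standard character of $\Q_\ell/\Z_\ell$, we have
\[
\mu_\ell(\Lambda)=1+\sum_{k\ge1}\ \sum_{\xi\in(\Z/\ell^k)^\times}\psi(-\xi/\ell^k)\int_{\Lambda_\ell}\psi\big(\xi q(x)/\ell^k\big)\,dx .
\]
The integral depends only on the square class of $\xi$. Hence the inner sum vanishes for $k\ge2$ if $\ell$ is odd, and for $k\ge4$ if $\ell=2$. If $\Lambda_\ell$ has a unimodular summand of rank $h$, the integral has modulus at most $\ell^{-kh/2}$. Thus $\mu_\ell\le\beta_\ell(h)$, where
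\[
\beta_\ell(h)=1+(\ell-1)\ell^{-h/2}\quad(\ell\text{ odd}),\qquad\beta_2(h)=1+2^{-h/2}+2^{1-h}+2^{2-3h/2}.
\]
Let $v$ and $v'$ be the valuations of the determinants of $(K_\ell,q)$ and $(K_\ell^\#,\ell q)$. Summing over $c$ gives
\begin{equation}\label{eq:siegel}
\frac{2r+2}{C_r}\le\prod_\ell F_\ell,\qquad F_\ell=\beta_\ell(a)\,\ell^{-v/2}+\beta_\ell(b)\,\ell^{-v'/2}.
\end{equation}
The left side exceeds $0.1$. From the explicit decompositions of $K_\ell$ and $K_\ell^\#$ we read off
\[
\begin{array}{llll}
\ell\ne p: & v\ge b+z,& v'\ge a+z,& v'-v=a-b;\\
\ell=p\text{ odd}: & v\ge b+1,& v'\ge a+1,& v'-v\ge a-b-1;\\
\ell=p=2: & v\ge b+3,& v'\ge a+3,& v'-v\ge a-b-2.
\end{array}
\]

Call $\ell$ \emph{light} if $\ell$ is odd and $b\le3$, or if $\ell=2$ and $b+z\le4$. Otherwise call it \emph{heavy}. Put $\gamma_2=1.087$, and $\gamma_\ell=1+3\ell^{-5}$ for odd $\ell$. The product of the $\gamma_\ell$ is less than $1.103$, and the product over odd $\ell$ is less than $1.014$.

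A light prime satisfies $F_\ell\le\gamma_\ell\,\ell^{-v/2}$. Indeed, for odd $\ell$ we have $a\ge14$ and $v'-v\ge16-2b$, so
\[
\ell^{v/2}F_\ell\le1+\ell^{-6}+\ell^{b-8}+\ell^{b/2-7}\le\gamma_\ell .
\]
For $\ell=2$ we have $\beta_2(a)\le\beta_2(14)<1.008$. For $b=0,2,4$ we have respectively $\beta_2(b)=8,\frac52,\frac{23}{16}$ and $v'-v\ge14,10,10$. So $2^{v/2}F_2<1.008+\frac5{64}<\gamma_2$.

For a heavy odd prime, $b\ge4$, and $a\ge8$ by \eqref{eq:abz}. Hence
\[
F_\ell\le\ell^{-z/2}\big(\beta_3(8)3^{-2}+\beta_3(4)3^{-4}\big)<0.129\,\ell^{-z/2}.
\]
If $2$ is heavy, consider $\varphi(a,b)=\beta_2(a)2^{-b/2}+\beta_2(b)2^{-a/2}$, which decreases in each variable. For $z=0$, the pair $(a,b)$ is coordinatewise at least one of $(12,6)$, $(10,8)$, $(8,10)$, so $F_2\le\varphi(a,b)<0.146$. For $z=2$, it is at least one of $(12,4)$, $(10,6)$, $(8,8)$, so $\varphi(a,b)<0.2765$. This gives $F_2<0.139$ if $p\ne2$, and $F_2<0.098$ if $p=2$.

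In every case, then, $F_\ell\le\gamma_\ell$ and $F_p\le\gamma_p/\sqrt3$. If a heavy prime existed, the product in \eqref{eq:siegel} would be less than one of
\[
0.146\cdot1.103/\sqrt3,\qquad 0.129\cdot1.103/\sqrt3,\qquad 0.098\cdot1.014,
\]
according as that prime is different from $p$, equal to an odd $p$, or equal to $p=2$. All three numbers are below $0.1$. So every prime is light, and \eqref{eq:siegel} gives $\sqrt d\le1.103\,C_r/(2r+2)$, which is the stated bound.
\end{proof}

\head{\S\ Descent to Rank Three}

We finish by cutting $K$ down to rank two or three, where Lemma \ref{lem:roots} is very restrictive. The following lemma adapts an argument of Howlett \cite{How} and Borcherds \cite{Bor}; compare Allcock \cite{All}.

\begin{lem}\label{lem:descent}
Let $(\Lambda,\eta)$ be reflective. Let $J\subset\Lambda$ be orthogonal to $\eta$, and be a sum of root lattices $\sD_k$ $(k\ge6)$, $\sE_6$, $\sE_7$ and $\sA_2$, where each $\sA_2$ is an orthogonal summand of $\Lambda_3$ over $\Z_3$. Then $(\Lambda\cap J^\perp,\eta)$ is reflective.
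\end{lem}

\begin{proof}
Let $\Phi$ be the root system of all reflections of $\Lambda$ that fix $\eta$ modulo $\Lambda_p$, and put $\Psi=\Phi\cap\Q J$. Then $\Psi$ contains the roots of $J$. It also contains the vectors with $q=3$ in each $\sA_2$, which enlarge that component to $\mathsf G_2$. Every component of $\Psi$ therefore contains some $\sD_k$ $(k\geq 6)$, $\sE_6$, $\sE_7$ or $\mathsf G_2$. So none has type $\sA$ or $\sD_5$.

Extend a simple system $\Delta$ of $\Psi$ to one of $\Phi$. Let $\alpha$ be one of the additional simple roots, and let $w$ be the longest element of the Weyl group of $\Delta\cup\{\alpha\}$. Then $-w$ permutes $\Delta\cup\{\alpha\}$, and acts nontrivially only on components $\sA_k$ $(k\geq2)$, $\sD_{\rm odd}$ and $\sE_6$. Deleting from such a component a node that is moved leaves a component of type $\sA$ or $\sD_5$. Hence $w\alpha=-\alpha$, and $w$ preserves $\Q J$.

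On $J^\perp$, then, $w$ acts as the reflection in the projection of $\alpha$. It preserves $\Lambda\cap J^\perp$, and $w\eta-\eta\in\Lambda_p\cap J^\perp$. As $\alpha$ varies, these projections span $J^\perp$.
\end{proof}

It suffices to find $J$ locally. Suppose that $J$ embeds in $Y_\ell$ for every $\ell$. By Hasse--Minkowski, $J$ embeds in $K\otimes\Q$. By Witt's theorem, some $g\in\mathbb G$ has $J\subset gY_\ell$ for all $\ell$, with the embeddings at $2$, $3$ and $p$ prescribed. Then $J$ is orthogonal to $gy$. By Lemmas \ref{lem:cusp} and \ref{lem:descent}, for $J$ as in the latter lemma,
\begin{equation}\label{eq:Kprime}
(K',gy)\text{ is reflective, where }K'=gK\cap J^\perp .
\end{equation}
Note that $\det K'\equiv d\det J$ modulo squares. All of this holds equally for $K^\flat$.

We first arrange the prime $2$. By Lemma \ref{lem:red}(d) and the bound $b+z\le4$, the lattice $Y_2$ is the sum of a maximal lattice and at most two copies of $U(2)$. If there is at least one copy, we replace $K$ by $K^\flat$, keeping the original value of $d$. Now $Y_2$ is maximal, apart from one \emph{exceptional case}: $p$ is odd, $\ord_2d=4$, and $Y_2$ is the sum of $U(2)$ and a unimodular lattice.

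When $Y_2$ is maximal, we have the following criterion:
\begin{equation}\label{eq:embed}
\begin{gathered}
J\text{ embeds in }Y_2\text{ if }\rk Y_2-\rk J=3,\\
\text{or if }\rk Y_2-\rk J=2\text{ and }-\det J\det Y_2\notin\Q_2^{\times2}.
\end{gathered}
\end{equation}
Indeed, under these conditions a complementary $\Q_2$-space with the required determinant and Hasse invariant exists \cite[Ch.~IV, Prop.~6]{Ser}. So $J$ lies in a maximal lattice of $Y_2\otimes\Q$, and all of these are isometric \cite[91:2]{OM}.

For $k\ge13$ put
\[
\sJ(1,k)=\sD_k,\qquad\sJ(2,k)=\sE_7\oplus\sD_{k-7}.
\]
Thus $\sJ(\delta,k)$ has rank $k$ and determinant $4\delta$. At an odd prime it is unimodular, so it embeds in $A$ if $a>k$. At the prime $3$, it also embeds when $a=k$ for one of the two values of $\delta$, since $2$ is a non-residue. We now reach a contradiction in each of five cases.

\smallskip
\emph{Case 1: $p=2$.} Here $8\mid d$, so the odd part of $d$ is at most $15$, and $a\ge r-2$ at all odd primes. Take $J=\sJ(\delta,r-3)$, with $\delta$ chosen so that $\ord_2(\delta\det Y_2)$ is odd. It embeds in $Y_2$, which has rank $r-1$, by \eqref{eq:embed}. Then $K'_2$ is the sum of $T_2$ and a binary lattice whose determinant has odd valuation. But by \eqref{eq:Kprime} and Lemma \ref{lem:roots}, the Gram matrix of $K_2'$ has elementary divisors $c,c,4c$ for some $c$. So the determinant of any binary summand has even valuation, a contradiction.

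\smallskip
\emph{Case 2: $p$ is odd, and $a\ge r-1$ at all odd primes.} Take $J=\sJ(\delta,r-2)$ with $\ord_2(\delta d)$ odd. If $Y_2$ is maximal, $J$ embeds in it by \eqref{eq:embed}.

In the exceptional case $\delta=2$ and $r-9$ is odd. So over $\Z_2$ we have $J\cong J'\oplus\la{2\vep}\oplus\la{4\vep'}$, with $J'$ even unimodular of rank $r-4$. The unimodular part of $Y_2$ has rank $r-2$ and contains $J'$. The complement of $J'$ there is an even unimodular plane, and so contains $\la{2\vep}$. Finally $\la{4\vep'}\subset U(2)$.

In either case $K'$ is binary and $\ord_2\det K'$ is odd, contrary to Lemma \ref{lem:roots}.

\smallskip
In the remaining cases $p$ is odd, and $d$ is divisible by the square of an odd prime. Since $16\cdot9>120$, the lattice $Y_2=K_2$ is maximal.

\smallskip
\emph{Case 3: $p\ge5$.} As $d\le120$, we have $b\le1$ at $p$ and $b\le2$ at the other odd primes. So $a\ge r-2$ at all odd primes, and $J=\sD_{r-3}$ embeds everywhere. Then $K'$ has rank $3$ while $M\ge5$, contrary to Lemma \ref{lem:roots}.

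\smallskip
\emph{Case 4: $p=3$, and $b\ge2$ at some $\ell\ge5$.} Then $d=75$ and $r=18$. Take $J=\sE_7\oplus\sD_8$, which has rank $15$ and embeds at all odd primes. Over $\Z_2$, the lattices $J$ and $U(2)\oplus\la{10}$ have opposite discriminant forms. They glue to an even unimodular lattice of rank $18$, with determinant $-5\equiv75$ modulo squares. This lattice is isometric to $K_2$. So we may arrange that $K'_2\cong U(2)\oplus\la{10}$.

By Lemma \ref{lem:roots}, $K'$ has a rotation of order $3$. As $3\in\Z_2^\times$, this rotation splits $K_2'$ into a line and a scaled copy of $\sA_2$. All elementary divisors of $K'_2$ equal $2$, so $K_2'\cong\sA_2(2\vep)\oplus\la{2\vep'}$. This lattice has no primitive vector with $4\mid q$, whereas $U(2)$ does, a contradiction.

\smallskip
\emph{Case 5: $p=3$, with $b\ge1$ at $3$ and $b\le1$ at all $\ell\ge5$.} Each $J$ below has rank $r-2$ and is unimodular at all $\ell\ge5$, so it embeds at those primes. We have $9\mid d$, and $(-1)^{r/2}d\equiv0,1\bmod4$ because $K$ is even.

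Suppose first that $\ord_3d=2$. Then $b=1$ and $a=r-2$ at $3$. Moreover $d\in\{36,63,72,99\}$ if $r=18$, and $d\in\{9,36,45\}$ if $r=20$. Choose $\delta$ so that $J=\sJ(\delta,r-2)$ embeds at $3$. The number $-\delta d$ is a $2$-adic non-square, so \eqref{eq:embed} applies, unless $(d,\delta)=(63,1)$. In that event $K_2$ is unimodular of rank $18$. It then contains every even unimodular $\Z_2$-lattice of rank $16$, and hence contains $\sD_{16}$. In all cases $K'$ is binary and $\ord_3\det K'$ is even, contrary to Lemma \ref{lem:roots}.

Otherwise $r=18$ and $d\in\{27,108\}$, and $b\in\{1,2\}$ at $3$. Over $\Z_3$ we have $\sA_2\cong\la2\oplus\la6$. Its complement $\sE_6$ in $\sE_8$ is the sum of a unimodular lattice and $\la{-6}$.
\begin{itemize}
\item If $b=1$, then $a=16$, and $B(3)$ is $\la6$ or $\la{-6}$. Accordingly $J=\sA_2\oplus\sD_{14}$ or $J=\sE_6\oplus\sD_{10}$ embeds in $Y_3$. Put $\delta=1$.
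\item If $b=2$, then $a=15$, and $\la6$ is a summand of $B(3)$. So $J=\sA_2\oplus\sJ(\delta,14)$ embeds in $Y_3$ for one value of $\delta$.
\end{itemize}
Any $\sA_2$ used here is a summand of $K_3$, as Lemma \ref{lem:descent} requires. Now $d\det J\equiv\delta$ modulo squares, and $-1,-2\notin\Q_2^{\times2}$. So $J$ embeds at $2$ by \eqref{eq:embed}. The binary lattice $K'$ has determinant $1$ or $2$ modulo squares, contrary to Lemma \ref{lem:roots}.

\smallskip
These cases are exhaustive. This proves Theorem \ref{thm:key}, and with it Theorem \ref{thm:dim}. \qed

\head{\S(II): Finitely Many Lattices}

To prove Theorem \ref{thm:fin}, we use Nikulin's theorem on the ``narrow part'' of a polyhedron.

\begin{thm}[{\cite[Appendix, Theorem 1]{Nik80}; see \cite[Lemma 1.1]{Nik00}}]\label{thm:narrow}
A Coxeter polyhedron of finite volume in $\bH^k$, $k\ge2$, has $k+1$ walls whose unit normals $e_i$ are linearly independent, satisfy $|e_i\cdot e_j|\le31$, and cannot be split into two mutually orthogonal nonempty sets.
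\end{thm}

Nikulin's finiteness argument for arithmetic groups combines this with the integrality of the Cartan matrix. That integrality fails for $Q$. So we apply the theorem twice: to a facet, to bound the denominators, and then to $Q$.

\begin{proof}[Proof of Theorem \ref{thm:fin}]
By Theorem \ref{thm:dim} we may fix $n$, and afterwards take the product of the resulting values of $m_0$. Let $L$ be a $\G$-invariant lattice. By Lemma \ref{lem:basic}, we may assume $L\subset V$. Put $h=(n+1)!\,62^{n+1}$ and $m_0=h!$. We claim that the primitive normal $f\in L$ of any wall of $Q$ satisfies
\begin{equation}\label{eq:denom}
m_0\,\frac{x\cdot f}{f\cdot f}\in\Z\qquad\text{for all }x\in L.
\end{equation}
For a wall in $\widehat\cC$ this holds even with $2$ in place of $m_0$, because $\sigma_f$ preserves $L$.

For a wall in $\cC$, apply Theorem \ref{thm:narrow} to its facet. Let $\alpha_0,\dots,\alpha_n\in L\cap f^\perp$ be the resulting primitive normals. These belong to walls in $\widehat\cC$. Their span $R$ has index
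\[
|\det(2e_i\cdot e_j)|\le h
\]
in the lattice $P=\{x\in f^\perp:2(x\cdot\alpha_i)/(\alpha_i\cdot\alpha_i)\in\Z\text{ for all }i\}$. For $x\in L$, the projection $x'=x-\frac{x\cdot f}{f\cdot f}f$ lies in $P$. Hence $m_0x'\in R\subset L$, and \eqref{eq:denom} follows since $f$ is primitive. In particular $\tG$ preserves $L\otimes\Z[1/m_0]$.

Now apply Theorem \ref{thm:narrow} to $Q$, obtaining primitive normals $f_0,\dots,f_{n+1}\in L$. The numbers $c_{ij}=m_0(f_i\cdot f_j)/(f_j\cdot f_j)$ are integers by \eqref{eq:denom}. They satisfy $c_{ij}c_{ji}\le(31m_0)^2$, and $c_{ij}=0$ exactly when $c_{ji}=0$. So there are finitely many possible matrices $(c_{ij})$. By the last condition in Theorem \ref{thm:narrow}, each of them determines the Gram matrix of the $f_i$ up to a scalar. Finally, $L$ lies between the span of the $f_i$ and the lattice
\[
\{x\in V:m_0(x\cdot f_j)/(f_j\cdot f_j)\in\Z\text{ for all }j\},
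\]
which contains that span with index $|\det(c_{ij})|$. This leaves finitely many possibilities for $L$.
\end{proof}

\begin{rmk}
If $\cP$ is superintegral, the construction in Lemma \ref{lem:basic} gives a lattice preserved by $\tG$. Then $\tG$ has finite index in the orthogonal group of a member of $\mathcal L$. So Theorem \ref{thm:fin} contains the finiteness theorem of \cite{KN}.

For the integral packing modeled on the hexagonal pyramid, it was observed in \cite{KN} that the supergroup is defined over $\Z[\frac13]$. It was asked there and in \cite{KK} whether denominators are always the only obstruction to arithmeticity. For crystallographic packings they are, and by Theorem \ref{thm:fin} one finite set of primes suffices for all of them.
\end{rmk}

\head{\S(III): Infinitely Many Commensurability Classes}

Theorem \ref{thm:fin} cannot be strengthened to a finiteness statement about supergroups.

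\begin{thm}\label{thm:inf}
Integral crystallographic circle packings form infinitely many commensurability classes.
\end{thm}

The construction grafts a piece of the hexagonal pyramid example of \cite{KN} onto larger and larger pieces of the Eisenstein example of the same paper. We separate the classes using Margulis's commensurator theorem, a familiar device for quasi-arithmetic groups; see \cite{BT}, and \cite{DK} for related results on reflection groups.

\begin{proof}
Let $\mathfrak o=\Z[e^{\pi i/3}]$ and $\zeta=\sqrt3\,e^{\pi i/6}$. Let $T$ be the right triangle with vertices $0,2,\zeta$. Its reflected copies tile $\mathbb C$. The vertices of angle $\pi/6$ form the lattice $2\sqrt{-3}\,\mathfrak o$, and around each we draw a \emph{large} circle of radius $\sqrt3$. The vertices of angle $\pi/3$ are the other points of $2\mathfrak o$, and around each we draw a \emph{small} circle of radius $1$. Let $I$ be the unit circle, and let $E$ be the circle of radius $1/\sqrt3$ about $w=2\zeta/3=1+i/\sqrt3$.

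For $k\ge2$, let $Q_k$ be the region of upper half-space that lies above the triangle $kT$ and outside the hemispheres on $I$, on $E$, and on the large and small circles centered in $kT\smallsetminus\{0\}$. Let $\lambda_1$ be the real axis, $\lambda_2$ the line through $0$ and $\zeta$, and $\lambda_3$ the third side of $kT$.

A right triangle is covered by the two closed disks that are centered at its acute vertices and pass through its third vertex. Apply this to the tiles of $kT$ other than $T$, and to the triangles $(0,1,w)$, $(2,1,w)$, $(2,\zeta,w)$, which make up $T$. It follows that $Q_k$ has finite volume.

Let $e,e'$ be the outward unit normals of two distinct walls. For circles of radii $\rho,\rho'$ whose centers are at distance $\theta$, we have $-2e\cdot e'=(\theta^2-\rho^2-\rho'^2)/\rho\rho'$. For a line at distance $\theta$ from the center of a circle, the value is $2\theta/\rho$. For $x\in\mathfrak o$ we have $|w-2x|^2\in\frac43(1+3\Z)$, and $|x|^2\in1+3\Z$ if $\sqrt{-3}\nmid x$. This gives the following values of $-2e\cdot e'$, where $j$ stands for some non-negative integer:
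\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc|cccc}
 &\text{small}&\lambda_2&\text{large}&E&\lambda_1&\lambda_3\\\hline
\text{small}&2+4j&2j&4\sqrt3j&4\sqrt3j&2\sqrt3j&2\sqrt3j\\
\lambda_2&&&2\sqrt3j&0&\sqrt3&0\\\hline
\text{large}&&&2+4j&2+4j&2j&2j\\
E&&&&&2&6k-4\\
\lambda_1&&&&&&1\\\hline
I&2+4j&0&(8+12j)/\sqrt3&0&0&2\sqrt3k
\end{array}
\]
So $Q_k$ is a Coxeter polyhedron, and Theorem \ref{thm:struct} applies with $\cC=\{I\}$. Let $\cP_k$, $\G_k$, $\tG_k$ be the resulting packing and groups.

Let $\Lambda$ be the group generated by the unit normals of the small circles and $\lambda_2$, together with $\sqrt3$ times the unit normals of the large circles, $E$, $\lambda_1$ and $\lambda_3$. Let $s$ be the unit normal of $I$. The table shows that $\G_k$ preserves both $\Lambda$ and $3s+\Lambda$. The bend is integral on $\Lambda$ and on $s$. So all bends of $\cP_k$ lie in $\frac13\Z$, and $\cP_k$ is integral after rescaling.

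The circle $I$ and the large circle $S$ about $2\zeta$ have $(2e\cdot e')^2=64/3$. By Vinberg's criterion \cite{Vin67}, $\tG_k$ is therefore non-arithmetic. By Margulis's theorem \cite{Mar}, its commensurator $\Omega_k$ is discrete, of finite covolume.

Suppose that infinitely many $\tG_k$ lie in one commensurability class, so that $\Omega_k=g_k\Omega g_k^{-1}$ for these $k$ and a fixed $\Omega$. All $\tG_k$ contain the group $\Delta$ generated by the reflections in $\lambda_1,\lambda_2,I,E,S$ and the small circle about $2$. Their normals span and do not split into orthogonal sets, so $\Delta$ has trivial centralizer. The product $\gamma$ of the reflections in $I$ and $S$ is hyperbolic.

The group $\Omega$ has only finitely many conjugacy classes of hyperbolic elements with the translation length of $\gamma$, and the centralizer of $\gamma$ in $\operatorname{Isom}(\bH^3)$ is compact modulo $\la\gamma$. So after multiplying the $g_k$ on the right by elements of $\Omega$, we may assume that they are bounded. By discreteness, on a subsequence $g_k^{-1}\sigma g_k$ is constant for each generator $\sigma$ of $\Delta$. Then $g_k$ is constant on this subsequence. Thus a single discrete group $\Omega'$ contains infinitely many $\tG_k$.

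Take two of these indices, $k<k'$. Composing the reflections in the two lines $\lambda_3$, we see that $\Omega'$ contains the translation by $2(k'-k)\zeta$. This translation carries the circle $|z|=\sqrt3$ to a wall of $Q_{k''}$ for all large $k''$. So $\Omega'$ contains the reflections in both $|z|=\sqrt3$ and $|z|=1$, and hence contains $z\mapsto3z$. A group containing this dilation and a nontrivial translation is not discrete, a contradiction.
\end{proof}

\head{\S\ The Remaining Dimensions}

Together with the examples of \cite{KN,BKK}, Theorem \ref{thm:dim} decides the existence of integral crystallographic packings in every dimension except two. We have not been able to settle these.

\begin{question}
Are there integral crystallographic packings of dimension $15$ or $16$?
\end{question}

As pointed out in \cite{BKK}, no crystallographic packing of any kind is known in these dimensions. Even in the superintegral case, a negative answer would have to deal with all reflection subgroups of finite index in the orthogonal groups of signature $(16,1)$ and $(17,1)$. Our argument sees only the congruence conditions such a subgroup satisfies, and so does not reach this question.

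\end{document}
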